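\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\lessapprox}
\newcommand{\tu}{\widetilde u}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }

\title{Almost linear growth of solutions to NLS on irrational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the defocusing nonlinear Schr\"odinger equation with power $3<p<5$ on almost every three-dimensional rectangular torus, we show that the $H^2$ norm grows at most like $t^{1+\delta}$. The previously known exponent tends to infinity as $p\to5$. We also show that on no irrational torus can such a bound hold, uniformly in the data, with an exponent below $1$.
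\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growth of Sobolev norms for NLS}
Solutions of a defocusing, energy-subcritical Schr\"odinger equation on a torus stay bounded in $H^1$, but their higher Sobolev norms may grow as energy moves to high frequencies. Polynomial upper bounds go back to Bourgain \cite{B2}. In dimension three, with power $3<p<5$, the best bounds for the $H^2$ norm that we know of are those of Deng and Germain \cite{DG}. Their exponents are
\begin{equation}\label{old}
\frac2{5-p}+\delta\quad\text{on every torus},\qquad
\frac{2}{5-p+\frac1{182}\min(p-3,5-p)}\quad\text{on generic tori}.
\end{equation}
The second rests on the long-time Strichartz estimates of Deng, Germain and Guth \cite{DGG}. The method has since been extended to small solutions of energy-critical equations \cite{D,Y,Z} and to waveguides \cite{W}.

In the other direction, arbitrarily large finite growth for the cubic equation was obtained on the square two-torus in \cite{CKSTT} and on irrational two-tori in \cite{GG}. On the square two-torus the upper bound for $H^2$ is $t^{1+\delta}$ \cite{PTV}, and Chen \cite{C} has announced a solution attaining the exponent $1$.

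This paper determines the best exponent in the inequality of Deng and Germain on generic tori, for the whole range $3<p<5$.

\subsection{Main results}
We study
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u):=|u|^{p-1}u,\qquad 3<p<5,
\end{equation}
on $\T^3_\ell=\prod_{i=1}^3\R/\ell_i\Z$, with conserved energy $\int\frac12|\nabla u|^2+\frac1{p+1}|u|^{p+1}$. The torus is called irrational if some ratio $\ell_i^2/\ell_j^2$ is irrational.

\begin{thm}\label{main}
Let $3<p<5$ and $E>0$. For a solution $u$ of \eqref{nls}, write $A=\|u(0)\|_{H^2}$.

(1) For almost every $\ell$ and every $\delta>0$, each $H^2$ solution of energy at most $E$ satisfies
\begin{equation}\label{growth}
\|u(t)\|_{H^2}\le C(\ell,p,E,\delta)\big(A+(1+|t|)^{1+\delta}\big),\qquad t\in\R.
\end{equation}

(2) Let $\T^3_\ell$ be irrational and $K>1$. There are solutions of energy at most $E$, with $A$ arbitrarily large, such that
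\[
\|u(t)\|_{H^2}\ge KA\quad\text{for some }0<t\le C(\ell,p,E,K)A .
\]
Hence \eqref{growth} is false if $1+\delta$ is replaced by any exponent less than $1$.
\end{thm}

\begin{rem}
Both exponents in \eqref{old} exceed $1$ for every $3<p<5$, and both are unbounded as $p\to5$.
\end{rem}

\begin{rem}
Part (2) concerns the inequality with a constant independent of $A$, which is the form stated in \cite{DG}. It does not produce a single solution with linear growth. Our argument does not cover $p=5$, and it does not decide the best exponent on rational tori.
\end{rem}

\subsection{Idea of the proof}
On a unit time interval where $u$ is bounded, the $H^2$ norm increases by essentially $O(1)$. Faster growth requires $u$ to concentrate. We attach to each interval $[j,j+1]$ a number $Y_j\ge1$ such that, roughly, the part of $u$ above height $\nu$ has $H^1$ norm at most $Y_j/\nu$. The increase of the $H^2$ norm is then essentially at most $Y_j^{\max(p,4)-3}$, and the main task is to show that $Y_j^2$ is essentially bounded on average.

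For free waves, such a bound follows from the kernel estimates of \cite{DGG}. To transfer it to $\nabla u$, which solves a linear equation with a rough potential, we work on a window of length $T\approx\nu^2$. The frequencies of the potential above $T$ change $\nabla u$ by about $T^{-1}$ per unit time in $L^2$, which is summable over the window. The frequencies below $T$ are not perturbative in $L^2$, and we measure their effect in the Wiener algebra instead. After a union of resonant slabs is discarded, a lattice point count shows that they change $u$ by about $T^{-1/2}$ per unit time in that norm. The total is $T^{1/2}$, and the discarded slabs contain too few modes to carry more than $T^{1/2}$.

The gauge transform and the use of resonant slabs come from \cite{DG,D}, and the modified energy comes from \cite{PTV}. For part (2) we follow the strategy of \cite{CKSTT} and embed a finite resonant system in the equation. Ours is a chain of three-wave interactions over a constant background, whose amplitude is tuned to make the chain exactly resonant. Three-wave interactions driven by a background also appear in \cite{C}.

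\subsection{Notations}
The scales $K,L,M,R,T$ are dyadic and at least $1$. We write $a\la b$ if $a\le C_\delta N^\delta b$ for every $\delta>0$. Here $N\ge2$ will bound the $H^2$ norm, and in Section \ref{prep} all scales are at most $N^{O(1)}$. A \emph{bounded} interval is one of length $O(1)$, and $\|\cdot\|_r$ is a space-time $L^r$ norm.

Let $\varphi$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The operators $P_{\le M}$ and $S_{\le M}$ have symbols $\varphi(|k|/M)$ and $\varphi(|k|/M)\varphi(\tau/M^2)$. Their dyadic pieces are $P_M$ and $S_M$, with $P_1=P_{\le1}$ and $S_1=S_{\le1}$. For $z=(t,x)$ put
\[
|z|=|t|^{1/2}+|x|,\qquad \delta_zf=f(\cdot-z)-f.
\]
For $M\ge2$, both $S_Mf$ and $f-S_{\le M/2}f$ are averages of $\delta_zf$ against real kernels that decay rapidly in $M|z|$.

An \emph{$R$-cube} is a set $B=k_B+[-R,R]^3$ with $k_B\in R\Z^3$. It is \emph{remote} if $|k_B|_\infty\ge3R$. We fix a smooth partition of unity $1=\sum_BP_B$ adapted to the $R$-cubes, and let $\widetilde P_B$ have symbol $\prod_i\varphi((k-k_B)_i/R)$.

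\section{Preparations}\label{prep}

\subsection{Change of variables}
After rescaling, we work on $\T^3=(\R/2\pi\Z)^3$ with $\Delta=\sum\beta_i\partial_i^2$ and $\beta_i=(2\pi/\ell_i)^2$. Write $\beta k=(\beta_ik_i)_i$, $Q(k,m)=\beta k\cdot m$ and $Q(k)=Q(k,k)$.

Let $\mathbb E$ denote the average over $\beta$ in a fixed compact cube of $(0,\infty)^3$. Suppose a nonnegative quantity depending on finitely many dyadic scales obeys a bound on average. By Fubini's theorem it obeys the same bound for almost every $\beta$, with the loss of an arbitrarily small power of the scales. This is the only way in which genericity enters, in Lemmas \ref{kernel} and \ref{count}. Until Section \ref{sharp}, $\beta$ satisfies these two lemmas.

\subsection{Linear estimates}
Write a function on $\R\times\T^3$ as $f(t)=\int e^{ist}e^{it\Delta}f_s\,ds$, so that $s=\tau+Q(k)$ is the modulation. Define
\[
\|f\|_X=\int\|f_s\|_{L^2}\,ds,\qquad
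\|f\|_{W_R}=R^{-1}\Big(\sum_{B\ R\text{-cube}}\|P_Bf\|_\infty^2\Big)^{1/2}.
\]
The space $X$ contains the Bourgain space $X^{0,b}$ for $b>1/2$. It is preserved by translations, by bounded Fourier multipliers and by multiplication by functions in $H^1(\R_t)$. Moreover $\sum_B\|P_Bf\|_X^2\lesssim\|f\|_X^2$. By the Strichartz estimate of Bourgain and Demeter \cite{BD}, if $f$ has frequencies in a cube of side $M$ and $I$ is bounded, then
\begin{equation}\label{str}
\|f\|_{L^r(I\times\T^3)}\lesssim_\delta M^{\frac32-\frac5r+\delta}\|f\|_X,\qquad r\ge10/3 .
\end{equation}

For an $R$-cube $B$ let $\mathcal T=e^{it\Delta}\widetilde P_B$. If $f$ has frequencies in $B$ and $g$ is a finite measure, then
\begin{equation}\label{dual}
|\langle f,g\rangle|\le\|f\|_X\sup_s\|\mathcal T^*(e^{-ist}g)\|_{L^2}.
\end{equation}
The kernel of $\mathcal T\mathcal T^*$ is a constant multiple of a Galilean transform of
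\[
\mathcal K_R(t,x)=\sum_k e^{ik\cdot x-itQ(k)}\prod_i\varphi(k_i/R)^2.
\]
Poisson summation and stationary phase give, for $|t|\le1/R$ and $x\in[-\pi,\pi]^3$,
\begin{equation}\label{near}
|\mathcal K_R(t,x)|\lesssim\min\big(|t|^{-3/2},\,R^3(1+R|x|)^{-3/2}\big).
\end{equation}
For later times we use the following bounds, which are essentially those of \cite{DGG}.

\begin{lem}\label{kernel}
For almost every $\beta$,
\[
\int_{1/R\le|t|\le T}\|\mathcal K_R(t)\|_{L^\infty}^4\,dt\la TR^6,\qquad
\sup_{1/R\le|t|\le T}\|\mathcal K_R(t)\|_{L^\infty}\la T^{1/4}R^2 .
\]
\end{lem}

\begin{proof}
We have $\|\mathcal K_R(t)\|_{L^\infty}=\prod_i\kappa(\beta_it/2\pi)$, where $\kappa$ is the supremum of a one-dimensional Weyl sum. Weyl's inequality \cite[Lemma 3.18]{B1} states that
\[
\kappa(y)\lesssim Rr^{-1/2}\big(1+R|y-a/r|^{1/2}\big)^{-1}\quad\text{if }(a,r)=1,\ r\le R,\ |y-a/r|\le\tfrac1{rR}.
\]
These arcs cover $\R$, and each contributes $O(R^2r^{-2})$ to $\int\kappa^4$. For $t\ge1/R$, the range $y\sim t$ meets $O(rt)$ arcs with denominator $r$ and $a\ne0$. Where it meets the arc $a=0$ we have $\kappa\lesssim R^{1/2}$. Thus $\mathbb E\,\kappa(\beta_it/2\pi)^4\lesssim R^2\log2R$, and the first bound follows from the independence of the $\beta_i$. The second follows from the first, because $\|\mathcal K_R(t)\|_{L^\infty}$ varies by a bounded factor on intervals of length $R^{-2}$.
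\end{proof}

\begin{lem}\label{bessel}
Let $j$ range over at most $T$ consecutive integers, and let $I_j^*=[j-2,j+3]$. For $f\in L^2$ there are $f_j\in L^2$ with
\[
\sum_j\|f_j\|_{L^2}^2\lesssim\|f\|_{L^2}^2,\qquad
\|\one_{I_j^*}e^{it\Delta}(f-f_j)\|_{W_R}\la T^{1/8}\|f\|_{L^2}.
\]
\end{lem}

\begin{proof}
We may restrict $j$ to a residue class modulo $6$. Suppose first that $f$ has frequencies in one $R$-cube $B$. If $g=\sum g_j$ with $g_j\in L^1(I_j^*\times\T^3)$, Lemma \ref{kernel} gives
\[
|\langle\mathcal Tf,g\rangle|\le\|f\|_{L^2}\Big[\Big(\sum_j\|\mathcal T^*g_j\|_{L^2}^2\Big)^{1/2}+\lambda\|g\|_1\Big],\qquad\lambda\la T^{1/8}R .
\]
By the Hahn--Banach theorem, $\mathcal Tf=\mathcal Th_j+r$ on $I_j^*$, with $\sum\|h_j\|_{L^2}^2\le\|f\|_{L^2}^2$ and $\|r\|_\infty\le\lambda\|f\|_{L^2}$. Take $f_j=\widetilde P_Bh_j$. In general, apply this to each $P_Bf$ and use the bounded overlap of the cubes.
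\end{proof}

\subsection{Thin sets}
Let $I$ be bounded and $0<\varepsilon\le1$, and let $\pi_i$ be the projection to the coordinate $x_i$. We call $\Omega\subset I\times\T^3$ \emph{$\varepsilon$-thin} if
\[
|\Omega|\la\varepsilon^{10},\qquad\sum_J|\pi_i(\Omega_J)|\la\varepsilon^2\quad(i=1,2,3).
\]
Here $J$ runs over a partition of $\R$ into intervals of length $\sim\varepsilon^4$, and $\Omega_J=\Omega\cap(J\times\T^3)$. This property survives translations, unions of $\la1$ sets, and the replacement of $\varepsilon$ by any $\varepsilon'\le1$ with $\varepsilon\la\varepsilon'$.

The next two lemmas are periodic analogues of the directional maximal and smoothing estimates used in \cite{IK}. They rely on the level set method of \cite{B1}.

\begin{lem}\label{thin}
If $\|b\|_X\le1$ and $b$ has frequencies $|k|\lesssim M$, then $\Omega=\{t\in I,\ |b|>M/\varepsilon\}$ is $\varepsilon$-thin.
\end{lem}

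\begin{proof}
If $\Omega\neq\emptyset$, then $M\gtrsim\varepsilon^{-2}$ by Bernstein's inequality. Hence \eqref{str} gives $|\Omega|\la(\varepsilon/M)^{10/3}\lesssim\varepsilon^{10}$.

Take $|J|=C_1\varepsilon^4$ and put $S=\sum_J|\pi_i(\Omega_J)|$. Choose measurably one point of $\Omega_J$ above each $x_i\in\pi_i(\Omega_J)$. Let $g$ be the image of $dx_i$ under this choice, summed over $J$ and multiplied by $b/|b|$. In \eqref{dual}, use the second bound of \eqref{near} for equal or adjacent intervals, the first for other pairs, and Lemma \ref{kernel} for time differences $\gtrsim1/M$. This yields
\[
M^2\varepsilon^{-2}S^2\lesssim M^2S+\big(C_1^{-3/2}\varepsilon^{-6}+C_\delta N^\delta M^2\big)S^2 .
\]
Since $\varepsilon^{-6}\lesssim M^2\varepsilon^{-2}$, the last term is absorbed if $C_1$ is large and $C_\delta N^\delta\varepsilon^2$ is small. Then $S\lesssim\varepsilon^2$. If $C_\delta N^\delta\varepsilon^2\gtrsim1$, the trivial bound $S\lesssim\varepsilon^{-4}$ suffices.
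\end{proof}

\begin{lem}\label{smooth}
Let $\Omega$ be $\varepsilon$-thin and $\|f\|_X\le1$.

(1) If $f$ has frequencies $\langle k\rangle\gtrsim R$, then $\int_\Omega|f|^2\la\varepsilon^2/R+\varepsilon^6$.

(2) If $f$ has frequencies in a remote $R$-cube and $\lambda>0$, then
\[
\lambda^4\,|\Omega\cap\{|f|>\lambda\}|\la\varepsilon^2(R+\lambda^2/R).
\]
\end{lem}

\begin{proof}
(1) By splitting $f$ we may assume $\langle k_1\rangle\gtrsim R$. The distinct numbers $\beta_1k_1^2$ are then separated by $\gtrsim R$. Plancherel's theorem in $(x_2,x_3)$ and the large sieve inequality in $t$ give, for any interval $J$,
\begin{equation}\label{ls}
\sup_{x_1}\int_J\int_{\T^2}|f|^2\,dx_2\,dx_3\,dt\lesssim|J|+R^{-1}.
\end{equation}
Integrate over $\pi_1(\Omega_J)$ and sum over $J$.

(2) Let $\Sigma=\Omega\cap\{|f|>\lambda\}$ and $g=\one_\Sigma f/|f|$. In \eqref{dual}, split time into intervals $J$ of length $1/R$. By \eqref{ls}, $\|\one_{\Omega_J}\mathcal T\|_{L^2\to L^2}^2\la\varepsilon^2/R$. So equal or adjacent intervals contribute $\la\varepsilon^2R^{-1}|\Sigma|$ to $\|\mathcal T^*(e^{-ist}g)\|_{L^2}^2$.

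For the other pairs, the times with $\|\mathcal K_R(t-t')\|_{L^\infty}\le c\lambda^2$ contribute at most $\frac12\lambda^2|\Sigma|^2$. By Lemma \ref{kernel}, the remaining values of $t-t'$ have measure $\la R^6\lambda^{-8}$, and for them we use the $L^2_x$ bound for $e^{i(t-t')\Delta}$. Therefore
\[
|\Sigma|\la\varepsilon^2R^{-1}\lambda^{-2}+R^6\lambda^{-10}.
\]
Together with (1) and \eqref{str}, this gives
\[
\lambda^4|\Sigma|\la\varepsilon^2\lambda^2/R+\min\big(R^6\lambda^{-6},\ \varepsilon^6\lambda^2,\ \lambda^{2/3}\big).
\]
The geometric mean of the three entries, with weights $\frac16,\frac13,\frac12$, is $\varepsilon^2R$.
\end{proof}

\subsection{A counting lemma}
Fix dyadic $L\le2T$ and $L\le\sigma\le LT$, and let $\mathcal M=\{m\in\Z^3:L\le|m|<2L\}$. For $m\in\mathcal M$ and $d\in\Z^3$ put
\begin{gather*}
\mathcal N_\rho(m)=\#\{|d|\le\rho:|Q(d,m)|\le1\},\qquad
\mathcal D(d)=\#\{|m'|\le2L:|Q(d,m')|\le2\sigma\},\\
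\Xi(m)=\sum_{|d|\le T,\ |Q(d,m)|\le1}\mathcal D(d).
\end{gather*}

\begin{lem}\label{count}
For almost every $\beta$, we have $\sum_{\mathcal M}\mathcal N_T(m)\la T^2L^2$. Moreover $\mathcal M$ is the union of its points on the coordinate axes and three sets satisfying
\[
\sum_{m\in\mathcal M_1}\mathcal N_T(m)\la TL^2,\qquad
\#\mathcal M_2\la TL/\sigma,\qquad
\max_{m\in\mathcal M_3}\Xi(m)\la TL\sigma .
\]
\end{lem}

\begin{proof}
If the lattice points of a symmetric convex body span the ambient space, their number is $\lesssim$ the volume divided by the covolume \cite[Section 3.5]{TV}. Apply this, within their span, to the integer points of $\{|x|\le\rho,\ |x\cdot\xi|\le a\}$, where $\rho\ge1$. Their number is
\begin{equation}\label{lattice}
\lesssim\frac{\rho^2a}{|\xi|},\qquad
\lesssim\frac\rho{|n|}\min\Big(\rho,\frac a{\dist(\xi,\R n)}\Big),\qquad\text{or}\qquad\lesssim\rho,
\end{equation}
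according as they span $\R^3$, a plane with primitive integer normal $n$, or at most a line. We also use that, for $\Omega\subset\R^r$ and $r\le3$,
\begin{equation}\label{mean}
\mathbb E\,\#\{d\in(\Z\setminus0)^r:(\beta_id_i)_i\in\Omega\}\lesssim|\Omega| .
\end{equation}
Indeed, the sum over $d_i\neq0$ of the densities of $\beta_id_i$ at a point $x$ is $\lesssim\sum_{|d_i|\sim|x|}|d_i|^{-1}\lesssim1$.

\step{Step 1: the set $\mathcal M_1$.}
From now on $m$ is off the axes. Call $n\in\Z^3$ a witness for $m$ if $0<|n|\le L$ and $\dist(\beta m,\R n)\le cL/(T|n|)$, where $c$ is small. Let $\mathcal M_1$ consist of those $m$ that have a witness. By \eqref{lattice},
\begin{equation}\label{regular}
\mathcal N_\rho(m)\lesssim\rho T/L\qquad(m\notin\mathcal M_1,\ 1\le\rho\le T),
\end{equation}
while for $m\in\mathcal M_1$ we have $\mathcal N_T(m)\lesssim T^2/|n|$ for some witness $n$.

By \eqref{mean}, a given $n$ is on average a witness for $O(L^3T^{-2}|n|^{-2})$ vectors with no zero coordinate. If $m_i=0$, then every witness has $|n_i|\lesssim c/T$, so $n_i=0$. Such an $n$ is on average a witness for $O(L^2T^{-1}|n|^{-1})$ vectors with $m_i=0$. Summing over $n$, we find
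\[
\mathbb E\sum_{\mathcal M_1}\mathcal N_T(m)\lesssim(L^3+TL^2)\log2L\la TL^2 .
\]
Since $\mathcal N_T\lesssim T^2$ on the axes, the bound for $\sum_{\mathcal M}\mathcal N_T$ also follows.

\step{Step 2: the main part of $\Xi$.}
Let $m\notin\mathcal M_1$. The term $d=0$ contributes $O(L^3)$ to $\Xi(m)$. Since $m$ is off the axes, there are $O(\rho)$ admissible $d$ with $|d|\sim\rho$ and a zero coordinate. For them $\mathcal D(d)\lesssim L^2(1+\sigma/\rho)$. All these terms total $\la TL\sigma$.

For the other $d$, the points counted by $\mathcal D(d)$ include $m$. Suppose they span $\R^3$, or a plane whose primitive normal has length at least $T/\sigma$. Then $\mathcal D(d)\lesssim L^2\sigma/|d|$ by \eqref{lattice}. By \eqref{regular}, these terms also total $\la TL\sigma$.

\step{Step 3: the remainder.}
Let $\Xi'(m)$ be the rest of the sum. If the points span a line, then $\mathcal D(d)\lesssim\gcd(m)$, and
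\[
\sum_{m\notin\mathcal M_1}\gcd(m)\,\mathcal N_T(m)\lesssim L^3\cdot T^2/L=T^2L^2 .
\]
Otherwise they span $n^\perp$, where $n\cdot m=0$ and $|n|<T/\sigma$. For fixed $(n,m)$, \eqref{lattice} and \eqref{mean} bound the average contribution of all such $d$ by
\[
\frac L{|n|}\int_{|\xi|\lesssim T,\ |\xi\cdot m|\le1}\min\Big(L,\frac\sigma{\dist(\xi,\R n)}\Big)d\xi\la\frac{T\sigma}{|n|}.
\]
Here we integrated in the orthogonal directions $n$, $m$ and $n\times m$.

By the divisor bound, there are $\la\rho^2L^2$ pairs with $n\cdot m=0$ and $|n|\sim\rho$. Summing over dyadic $\rho\le T/\sigma$ gives $\mathbb E\sum_m\Xi'(m)\la T^2L^2$. We take $\mathcal M_2=\{m:\Xi'(m)>TL\sigma\}$, and let $\mathcal M_3$ be what remains.
\end{proof}

\subsection{Smoothing in the Wiener algebra}
Let $C_0$ be a large dyadic constant depending on $\beta$. Put
\[
\gamma(\tau,m)=\min_\pm|\tau\pm Q(m)|,\qquad
\|V\|_Z^2=\sum_m\int|m|\big(|m|+\gamma(\tau,m)\big)|\widehat V(\tau,m)|^2\,d\tau .
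\]

\begin{prop}\label{wiener}
For each $T$ there is a set $\mathcal S\subset\Z^3$, containing $\{|k|\le2C_0T\}$, such that the following holds for every $R$-cube $B$ with $R\ge T$.

(1) $\#(\mathcal S\cap B)\la TR^2$.

(2) Let $V$ have spatial frequencies $0<|m|\le2T$, let $I\subset[0,1]$ be an interval, and let $g=\int_Ie^{-it\Delta}(Ve^{ist}e^{it\Delta}f)\,dt$. Then
\[
\sum_{k\in B\setminus\mathcal S}|\widehat g(k)|\la\frac R{T^{1/2}}\Big(\|V\|_Z+\min(|s|,T^2)^{1/2}\|V\|_{L^2_tH^{1/2}_x}\Big)\|\widehat f\|_{\ell^2(3B)} .
\]
\end{prop}

\begin{proof}
Put $\Gamma(k,m)=\min(|Q(k,m)|,|Q(k-m,m)|)$. Let $\mathcal S$ be the union of $\{\min_i|k_i|\le2C_0T\}$ and of the sets $\{k:\Gamma(k,m)\le\sigma\}$, taken over all $(L,\sigma)$ and all $m\in\mathcal M_2$. Each of the latter sets has $O(R^2\sigma/L)$ points in $B$. This proves (1).

\step{Step 1: discretization.}
For $n\in\Z$ let $V^\sharp(n,m)=\sup_{n\le\tau<n+1}|\widehat{\one_IV}(\tau,m)|$, and let
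\[
\varpi(n,m)=|m|\big(|m|+\min(\gamma(n,m)+|s|,|m|T)\big).
\]
We claim that $(\sum\varpi|V^\sharp|^2)^{1/2}$ is $\la$ the bracket in (2). Since $\one_IV$ is supported in $[0,1]$, its Fourier transform is reproduced by convolution in $\tau$ with a fixed Schwartz function. So the sum is controlled by $\sum_m\int\varpi|\widehat{\one_IV}|^2d\tau$. Now split $V$ according to the sign of $\tau$, and use
\[
\min(\gamma,|m|T)\le(|m|T)^\delta|\tau\pm Q(m)|^{1-\delta}.
\]
The claim follows because multiplication by $\one_I$ is uniformly bounded on $H^{(1-\delta)/2}(\R)$.

With $k=k'+m$ we have
\[
|\widehat g(k)|\lesssim\sum_mV^\sharp(n(k',m),m)\,|\widehat f(k')|,\qquad n(k',m)=\lfloor Q(k')-Q(k)-s\rfloor .
\]
Sort the pairs $(k,m)$ into $\la1$ classes $(L,\sigma)$. Here $m\in\mathcal M$, and $\sigma$ is the least dyadic number at least $\max(L,\min(\Gamma(k,m),LT))$. For $\tau=Q(k')-Q(k)-s$,
\[
\tau+Q(m)=-2Q(k',m)-s,\qquad\tau-Q(m)=-2Q(k,m)-s .
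\]
Hence $L\sigma\lesssim\varpi(n(k',m),m)$ in the class $(L,\sigma)$.

Fix a class. Let $r(k')$ be the sum of $V^\sharp(n(k',m),m)$ over the $m$ for which $k\in B\setminus\mathcal S$ and $(k,m)$ is in the class. Let $a_m^2$ be the sum of $V^\sharp(n,m)^2$ over the $n$ that occur in this way. By Cauchy--Schwarz, it suffices to show
\begin{equation}\label{r}
\|r\|_{\ell^2(3B)}^2\la(R/T)^2\,TL\sigma\sum_ma_m^2 .
\end{equation}

\step{Step 2: proof of \eqref{r}.}
For fixed $(n,m)$, the set $\Pi_{n,m}=\{k'\in3B:n(k',m)=n\}$ is covered by $O(R^2/T^2)$ cubes of diameter $T$. Two of its points in one such cube differ by a vector counted in $\mathcal N_T(m)$. So, by the triangle inequality in $m$, any subset $\mathcal M'\subset\mathcal M$ contributes to $\|r\|^2_{\ell^2}$ at most
\[
C(R/T)^2\Big(\sum_{\mathcal M'}\mathcal N_T(m)\Big)\sum_ma_m^2 .
\]
This settles the class $\sigma=LT$, and the set $\mathcal M_1$ in every class.

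Let $\sigma<LT$, so that $\Gamma(k,m)\le\sigma$. If $m$ lies on the $i$-th axis, this forces $|k_i|\lesssim T$. Thus neither the axes nor $\mathcal M_2$ occur, since $k\notin\mathcal S$. For $\mathcal M_3$, put
\[
\deg(k')=\#\{m'\in\mathcal M:\Gamma(k'+m',m')\le\sigma\}.
\]
Cauchy--Schwarz in $m$ bounds the contribution of $\mathcal M_3$ by
\[
\sum_{m\in\mathcal M_3}a_m^2\,\max_n\sum_{k'\in\Pi_{n,m}}\deg(k').
\]
Fix one of the small cubes, a vector $m'$, and one of the two alternatives in $\Gamma$. Any two admissible $k'$ then differ by some $d$ with $|d|\le T$, $|Q(d,m)|\le1$ and $|Q(d,m')|\le2\sigma$. So the inner sum is $\lesssim(R/T)^2\,\Xi(m)$, and Lemma \ref{count} gives \eqref{r}.
\end{proof}

\section{Local theory}\label{local}

In this section $u$ has energy at most $E$ and $\|u(0)\|_{H^2}\lesssim N$. We use the following result \cite[Proposition 3.1]{DG}. For some $b>1/2$, on an interval whose length depends only on $E$, one has $\|u\|_{X^{1,b}}\lesssim1$ and $\|u\|_{X^{2,b}}\lesssim\|u(0)\|_{H^2}$.

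Take smooth cutoffs with $\one_{[0,1]}\le\chi\le\one_{[-1,2]}\le\psi\le\one_{[-2,3]}$, and set
\[
v=\psi u,\qquad\tu=\chi u,\qquad w=\nabla\tu .
\]
Iterating the quoted result gives $\|v\|_X+\|\nabla v\|_X\lesssim1$ and $\|\nabla^2v\|_X\lesssim N$, and likewise for any other fixed cutoff. Write $\|f\|_*=\|f\|_X+\sup_{|I|=1}\|f\|_{L^{10/3}(I\times\T^3)}$. By \eqref{str} and conservation of energy,
\begin{equation}\label{basic}
\|P_M\nabla v\|_*\lesssim M^\delta\min(1,N/M),\qquad
\|u\|_{L^{10}([-2,3]\times\T^3)}+\|u\|_{L^\infty_tL^6_x}\la1 .
\end{equation}
We shall also need
\begin{equation}\label{diff}
\|\delta_zv\|_{10/3}+\|\delta_z\tu\|_{10/3}\la|z| .
\end{equation}
For $|z|\le1$, split at frequency $M\sim|z|^{-1}$ and use the equation for $\partial_tP_{\le M}v$. The nonlinear term satisfies
\[
\|P_{\le M}\psi F(u)\|_{10/3}\lesssim M\|\psi F(u)\|_{L_t^{10/3}L_x^{30/19}}\la M
\]
by Bernstein's inequality and \eqref{basic}. The same argument applies to $\tu$.

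\subsection{The concentration parameter}
For dyadic $R,\nu\ge1$ define
\[
e(R,\nu)=\inf\{\|b\|_X:\|\nabla v-b\|_{W_R}\le\nu\},\qquad
Y=1+\sup_{R,\nu}\nu\,e(R,\nu),
\]
and put
\[
q=\max(p,4),\qquad\Lambda=Y^{q-3}.
\]
We have $e(R,\nu)\lesssim1$. Bernstein's inequality gives $\|\nabla v\|_{W_R}\lesssim\min(R^{1/2},NR^{-1/2})$, so
\begin{equation}\label{range}
e(R,\nu)=0\quad\text{unless}\quad R\lesssim N^2\text{ and }\nu^2\lesssim\min(R,N).
\end{equation}
In particular $\Lambda\le Y^2\lesssim N$. Let
\[
u^*=1+\sum_M\sum_{i=0}^2M^{-i}|\nabla^iP_Mv|\lesssim N^{1/2}.
\]
Below, $U$ denotes any sum of $O(1)$ space-time translates of $u^*$, and $\omega=U^{(q-3)/2}$. All estimates are uniform in the translations. They therefore remain valid after a convolution with an integrable kernel is applied to one of the factors.

\begin{lem}\label{level}
On a bounded interval, $\{U\ge\mu\}$ is $\varepsilon_\mu$-thin for $\mu\ge1$, where $\varepsilon_\mu=\mu^{-1}\min(1,Y/\mu)$. On such an interval,
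\[
\|U\|_{20}^2\la Y,\qquad\|\omega\|_{20}^2\la Y^{q-4},\qquad\|U^{q-1}\|_5\la\Lambda .
\]
\end{lem}

\begin{proof}
We may assume $U=u^*$ and $\mu\gg\log N$. The terms of $u^*$ with $M=1$ or $M>N^2$ sum to $O(1)$. So where $u^*\ge\mu$, we have $|\mathcal P\nabla v|\gtrsim M\mu/\log N$ for some $2\le M\le N^2$ and one of finitely many smooth multipliers $\mathcal P$ adapted to $|k|\sim M$.

Take $\nu\sim c\mu/\log N$ and write $\nabla v=b+r$, with $\|b\|_X\lesssim\min(1,Y/\nu)$ and $\|r\|_{W_M}\le\nu$. Then $\|\mathcal Pr\|_\infty\lesssim M\nu$, so $|\mathcal Pb|\gtrsim M\mu/\log N$ at the points in question. Lemma \ref{thin} now gives thinness. The norm bounds follow from $|\{U\ge\mu\}|\la\varepsilon_\mu^{10}$ and
\begin{equation}\label{powers}
\mu^a\varepsilon_\mu^{a'}\le Y^{a-a'}\qquad(a'\le a\le2a').\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{tri}
Suppose that $|f_1|\lesssim MU$ and $\|f_1\|_{10/3}\la1$, and that $f_2,f_3$ have frequencies $\langle k\rangle\gtrsim M$. Then, on a bounded interval,
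\[
\iint U^{q-2}|f_1f_2f_3|\la\Lambda\|f_2\|_*\|f_3\|_* .
\]
\end{lem}

\begin{proof}
Normalize $\|f_2\|_*=\|f_3\|_*=1$, and consider $\Omega=\{\mu\le U<2\mu\}$. If $M\varepsilon_\mu^4\le1$, then $|f_1|\lesssim M\mu$ and Lemma \ref{smooth}(1) give the bound $\mu^{q-1}\varepsilon_\mu^2$.

Otherwise $\|f_i\|_{L^2(\Omega)}\la\varepsilon_\mu^3$ for $i=2,3$. Interpolation with $L^{10/3}$ gives $\|f_i\|_{L^{20/7}(\Omega)}\la\varepsilon_\mu^{3/4}$, and H\"older's inequality gives the bound $\mu^{q-2}\varepsilon_\mu^{3/2}$. Both bounds are at most $\Lambda$ by \eqref{powers}.
\end{proof}

\begin{lem}\label{four}
The following estimates hold.

(1) For $R\lesssim N^2$, $\sum_B\|\omega P_B\nabla v\|_4^2\la R^{1/2}\Lambda$, where the sum is over remote $R$-cubes.

(2) $\|\omega\,\delta_z\tu\|_4^2\la|z|^{3/2}\Lambda$.

(3) $\|S_L(i\partial_t+\Delta)\tu\|_2\la\Lambda/L$ for $L\ge2$, and $\|w\|_{X^{0,1}}\la\Lambda$.
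\end{lem}

\begin{proof}
(1) For dyadic $\nu\lesssim R^{1/2}$ write $\nabla v=b_\nu+r_\nu$, with $\|b_\nu\|_X\le Y/\nu$ and $\|r_\nu\|_{W_R}\le\nu$. Set
\[
m_B=\|P_B\nabla v\|_X+\sum_\nu\frac{\|P_Br_\nu\|_\infty}{\nu R},\qquad
n_B=m_B+\sum_\nu\nu\|P_Bb_\nu\|_X .
\]
Then $\sum m_B^2\la1$ and $\sum n_B^2\la Y^2$. Let $\Omega=\{U\sim\mu\}\cap\{-2\le t\le3\}$. We claim that
\begin{equation}\label{cube}
\int_\Omega|P_B\nabla v|^4\la\varepsilon_\mu^2R\,m_B^2n_B^2 .
\end{equation}
Values of $|P_B\nabla v|$ below $m_B$ contribute at most $m_B^4|\Omega|$. For dyadic values between $m_B$ and $2Rm_B$, apply Lemma \ref{smooth}(2) to $P_B\nabla v/m_B$.

The remaining values lie in ranges $(2\lambda,4\lambda]$ with $\lambda=\nu Rm_B$. There both $P_B\nabla v$ and $P_Bb_\nu$ exceed $\lambda$ in modulus. One of these functions has $X$ norm $a\le\min(m_B,n_B/\nu)$. Lemma \ref{smooth}(2) bounds the contribution by $\varepsilon_\mu^2(Ra^4+\lambda^2a^2/R)$, and this proves \eqref{cube}.

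By \eqref{powers}, $\|\omega P_B\nabla v\|_4^2\la R^{1/2}Y^{q-4}m_Bn_B$. Summing over $B$ gives (1).

(2) For every $M$ we have $\|\omega P_M\nabla v\|_4\la M^{1/4}\Lambda^{1/2}$. This follows from (1) if $1\ll M\le N^2$, and from Lemma \ref{level} if $M\lesssim1$. If $M>N^2$, it follows from \eqref{str} and $\omega\lesssim N^{1/2}$. In particular $\|\omega\tu\|_4\la\Lambda^{1/2}$, which settles $|z|\ge1$.

For $|z|<1$, split $\tu$ at frequency $M\sim|z|^{-1}$. It remains to show that $\|\omega\,\partial_tP_{\le M}\tu\|_4\la M^{5/4}\Lambda^{1/2}$. The term $\Delta P_{\le M}\tu$ is already covered. The other term comes from
\[
\widetilde F:=(i\partial_t+\Delta)\tu=\chi F(v)+i\chi'v .
\]
By Bernstein's and H\"older's inequalities on $[-1,2]$,
\[
\|P_{\le M}\widetilde F\|_5\lesssim M^{5/4}\|\widetilde F\|_{L^5_tL_x^{60/37}}
\lesssim M^{5/4}\|u^*\|_{20}\|\langle u\rangle\|_{10}^{3/2}\|\langle u\rangle\|_{L^\infty_tL^6_x}^{5/2}\la M^{5/4}Y^{1/2}.
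\]
Multiplying by $\|\omega\|_{20}\la Y^{(q-4)/2}$ finishes the proof of (2).

(3) By \eqref{diff} and Lemma \ref{level}, $\|\delta_z\widetilde F\|_2\la|z|\,\|U^{q-1}\|_5\la|z|\Lambda$, where the $L^5$ norm is taken over bounded intervals. This gives the first bound. In the same way $\|\nabla\widetilde F\|_2\la\Lambda$, which gives the second.
\end{proof}

\subsection{Decomposition of the potential}
Let $V=\partial_zF(\tu)=\frac{p+1}2|\tu|^{p-1}$ and $V'=\partial_{\bar z}F(\tu)$. Fix $T\le N$. Let $h(t)$ be the spatial mean of $S_{\le T}V$, which is real and $O(1)$. On $[0,1]$,
\begin{equation}\label{weq}
(i\partial_t+\Delta)w=hw+V^\flat w+G,
\end{equation}
where
\[
V^\flat=S_{\le T}V-h,\qquad G=(V-S_{\le T}V)w+V'\overline w .
\]

\begin{prop}\label{low}
$\|V^\flat\|_{L^2_tH^{1/2}_x}\la1$ and $\|V^\flat\|_Z\la\Lambda$.
\end{prop}

\begin{proof}
The square of the first norm is $\lesssim\|V\|_{5/2}\|\nabla V\|_{5/3}\la1$. For the second, fix dyadic $L\le T$ and $1\le K_0\lesssim L$. Let $\Pi$ be the Fourier projection to
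\[
\{|m|\le2L,\ |\tau|\le2L^2,\ L+\gamma(\tau,m)\ge LK_0\}.
\]
It suffices to prove
\begin{equation}\label{goal}
\|\Pi S_LV\|_2\la\Lambda L^{-1}K_0^{-1/2}.
\end{equation}
We may assume $L\gg1$, since $\|V\|_2\la1$.

\step{Step 1: linearization.}
Let $a=\partial_z^2F(\tu)$. For a suitable choice of $U$, Taylor's formula gives
\[
\delta_zV=2\operatorname{Re}(a\,\delta_z\tu)+O(\omega^2|\delta_z\tu|^2),\qquad|\delta_za|\lesssim\omega^2|\delta_z\tu| .
\]
By Lemma \ref{four}(2), $S_LV=2\operatorname{Re}(aS_L\tu)$ up to an error of $L^2$ norm $\la\Lambda L^{-3/2}$. Since $\Pi$ commutes with conjugation, we are left with $\Pi(S_{\le4L}a\cdot S_L\tu)$. Note that
\[
\|S_{\le K}a\|_\infty\lesssim K^{3/2}\|a\|_{L^\infty_tL^2_x}\lesssim K^{3/2}.
\]
For small $c$, the function $P_{\le cL}S_L\tu$ has modulation $\gtrsim L^2$. By Lemma \ref{four}(3) its $L^2$ norm is $\la\Lambda L^{-3}$, so it contributes $\la\Lambda L^{-3/2}$. It remains to treat $f=P_{>cL}S_L\tu$. This is $L^{-1}$ times the convolution of $w$ with a kernel bounded in $L^1$.

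\step{Step 2: the product $af$.}
Let $2\le K\le4L$, and decompose $f$ into remote $R$-cubes with $R\sim K$. The products $S_Ka\cdot P_Bf$ are almost orthogonal, and
\[
\|\delta_za\cdot P_Bf\|_2\lesssim\|\omega\,\delta_z\tu\|_4\|\omega P_Bf\|_4 .
\]
Hence Lemma \ref{four}(1) and (2) give
\[
\|S_Ka\cdot f\|_2\la K^{-3/4}\Lambda^{1/2}\cdot L^{-1}K^{1/4}\Lambda^{1/2}=\Lambda L^{-1}K^{-1/2}.
\]
This bound is trivial for $K=1$. So the terms $K\gtrsim K_0$ satisfy \eqref{goal}.

What is left is $S_{\le c'K_0}a\cdot f$, with $c'$ small and $K_0\ge1/c'$. Multiplication by $S_{\le c'K_0}a$ changes the modulation by $O(c'LK_0)$. So only the part of $f$ with modulation $\gtrsim LK_0$ survives $\Pi$. By Lemma \ref{four}(3) it contributes
\[
\la K_0^{3/2}(LK_0)^{-1}\Lambda L^{-1}\lesssim\Lambda L^{-1}K_0^{-1/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{high}
Let $H(t)$ be real with $|H'|\lesssim1$, and let
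\[
D(t)=-i\int_0^te^{i(t-t')\Delta}\big(\one_{[0,1]}e^{iH}P_{>C_0T}G\big)(t')\,dt' .
\]
Then $\|\zeta D\|_X\la\Lambda/T$ for every fixed $\zeta\in C_c^\infty(\R)$.
\end{prop}

\begin{proof}
Write $P_{>C_0T}G=\int e^{ist}e^{it\Delta}G_s\,ds$. The Fourier transform of $\one_{[0,1]}e^{iH}$ is $O(\langle s\rangle^{-1})$, and that of $\zeta(t)(e^{ist}-1)/s$ has $L^1$ norm $O(\langle s\rangle^{-1})$. Hence
\[
\|\zeta D\|_X\lesssim\int\|G_s\|_{L^2}\frac{\log(2+|s|)}{\langle s\rangle}\,ds\la\sup_{|s|\le T^2}\|G_s\|_{L^2}+T^{-1}\|G\|_2 .
\]
Lemma \ref{level} gives $\|V\|_5+\|V'\|_5\la\Lambda$, so $\|G\|_2\la\Lambda$. Also $\|G\|_{L^2_tH^1_x}\lesssim N^3$, so frequencies above $N^4$ contribute $O(1/N)$. It remains to show that $|\langle G,\phi\rangle|\la\Lambda/T$ for $\phi=e^{ist}e^{it\Delta}f$, where $|s|\le T^2$, $\|f\|_{L^2}=1$, and $f$ has frequencies $C_0T\le|k|\le N^4$. After a time cutoff, $\|\phi\|_*\la1$.

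Consider first $(V-S_{\le T}V)P_{>T}w$. We have $|\delta_zV|\lesssim U^{q-2}|\delta_z\tu|$. Apply Lemma \ref{tri} with $M=T$ and $f_1=T\delta_z\tu/(1+T|z|)$, which is allowed by \eqref{diff}, and average in $z$.

In $(V-S_{\le T}V)P_{\le T}w$, the frequency support of $\phi$ lets us replace the first factor by $P_{>T}V$. This is $T^{-1}$ times the convolution of $\nabla V=O((u^*)^{q-2}|w|)$ with a kernel bounded in $L^1$. Decompose both copies of $w$ dyadically. Apply Lemma \ref{tri} with $f_1$ the piece of lower frequency, and sum using \eqref{basic}.

The term $(V'-S_{\le T}V')\overline w$ is treated identically. Finally, in $\iint S_{\le T}V'\,\overline w\,\overline\phi$, only the part of $w$ with modulation at least $T^2$ contributes, because $C_0$ is large. That part has $L^2$ norm $\lesssim T^{-1}\|w\|_{X^{0,1/2}}\lesssim T^{-1}$, while $\|S_{\le T}V'\cdot\phi\|_2\la\Lambda$.
\end{proof}

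\subsection{The modified energy}
Regard $\Phi(z)=|z|^{p+1}/(p+1)$ as a function on $\R^2$. Following \cite{PTV}, let
\[
\mathcal E(t)=\|\Delta u\|_{L^2}^2+\sum_i\beta_i\int\Phi''(u)[\partial_iu,\partial_iu]\,dx .
\]
The second term is nonnegative, and it is $\lesssim\|u\|_{L^\infty}^{p-1}\lesssim1+\|u\|_{H^2}^2$. Thus $1+\mathcal E\sim1+\|u\|_{H^2}^2$.

\begin{prop}\label{energy}
$|\mathcal E(t)-\mathcal E(0)|\la N\Lambda$ for $0\le t\le1$.
\end{prop}

\begin{proof}
Since $\Delta u=F(u)-iu_t$, we have
\[
\tfrac12\partial_t\|\Delta u\|_{L^2}^2=\operatorname{Re}\langle\Delta u_t,F(u)\rangle=-\sum_i\beta_i\int\Phi''(u)[\partial_iu,\partial_iu_t].
\]
Therefore
\[
\mathcal E'=\sum_i\beta_i\int\Phi'''(u)[i\Delta u-iF(u),\partial_iu,\partial_iu]\,dx .
\]
For $H^2$ solutions this is justified by computing with $P_{\le M}u$ and letting $M\to\infty$.

The part containing $F(u)$ contributes $\lesssim\||u|^{p-1}\nabla u\|_{L^2([0,1]\times\T^3)}^2\la\Lambda^2\lesssim N\Lambda$. Next, $\Phi'''(u)[\,\cdot\,,\partial_iu,\partial_iu]$ has norm $O(N^4)$ in $W^{1,3/2}\subset H^{1/2}$. So the frequencies of $\Delta u$ above $N^8$ contribute $O(N)$. The rest is bounded by
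\[
\sum_{M_1,M_2}\ \sum_{M_3\lesssim N^8}M_3\iint(u^*)^{q-2}\,|\nabla P_{M_1}v|\,|\nabla P_{M_2}v|\,|M_3^{-1}\Delta P_{M_3}v| .
\]
Apply Lemma \ref{tri} with $f_1$ the factor of lowest frequency. If that is not the third factor, use $\|\Delta P_{M_3}v\|_*\la N$. If it is, use $M_3\le(M_1M_2)^{1/2}$. In both cases \eqref{basic} bounds the sum by $\la N\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}: the upper bound}

Fix an integer $j_*\ge1$ and let $N=2+\sup_{[0,j_*]}\|u\|_{H^2}$. Section \ref{local} applies to $u(j+\cdot)$ for $-2\le j\le j_*+2$. We translate the resulting objects back in time and give them the index $j$.

\begin{prop}\label{long}
$\displaystyle\sum_{j=0}^{j_*}Y_j^2\la N+j_*$.
\end{prop}

\begin{proof}
Fix $R\lesssim N^2$ and $T\le\min(R,N)$. We shall write $\nabla v_j=b_j+r_j$ with
\begin{equation}\label{split}
\|r_j\|_{W_R}\la T^{1/2},\qquad\sum_{j=0}^{j_*}\|b_j\|_X^2\la1+\frac1T\sum_{j=-2}^{j_*+2}\Lambda_j .
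\end{equation}

\step{Step 1: reduction to one window.}
Let $\Lambda_j^*=\sum_{|n-j|\le2}\Lambda_n$. Divide $\{0,\dots,j_*\}$ greedily into $O(1+T^{-1}\sum\Lambda_j^*)$ blocks of consecutive integers, each of which is a singleton or satisfies $\sum\Lambda_j^*\le T$. It suffices to obtain $\sum\|b_j\|_X^2\la1$ on each block. For a singleton take $b_j=\nabla v_j$.

Consider a block $[j_0,j_1]$ of the second kind. It has at most $T$ elements. Below, $n$ ranges over $[j_0-2,j_1+2]$, so that $\sum_n\Lambda_n\le T$. Let $t_0=j_0-2$, and define $H$ by $H(t_0)=0$ and $H'=\sum_n\one_{[n,n+1]}h_n$. By \eqref{weq}, for $t_0\le t\le j_1+3$,
\begin{equation}\label{duh}
e^{iH(t)}\nabla u(t)=e^{i(t-t_0)\Delta}\nabla u(t_0)+\sum_nD_n(t)+D^\flat(t).
\end{equation}
Here $D_n$ is as in Proposition \ref{high}, and $D^\flat$ is the Duhamel integral from $t_0$ of
\[
\sum_n\one_{[n,n+1]}e^{iH}\big(V_n^\flat w_n+P_{\le C_0T}G_n\big).
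\]
We recover $\nabla v_j$ by multiplying \eqref{duh} by $\psi_je^{-iH}$. This multiplication is bounded on both $X$ and $W_R$.

\step{Step 2: the free wave and the terms $D_n$.}
On $I_j^*$, the term $D_n$ vanishes if $n\ge j+3$. If $n\le j-3$, it equals a free wave $e^{it\Delta}g_n$ with $\|g_n\|_{L^2}\la\Lambda_n/T$. Apply Lemma \ref{bessel} to each $g_n$ and to the first term of \eqref{duh}. Put the waves $e^{it\Delta}f_j$ of that lemma into $b_j$, and the remainders into $r_j$. The five terms $D_n$ with $|n-j|\le2$ also go into $b_j$.

By Proposition \ref{high} and Minkowski's inequality,
\[
\Big(\sum_{j=j_0}^{j_1}\|b_j\|_X^2\Big)^{1/2}\la1+\sum_n\Lambda_n/T\lesssim1 .
\]
The contribution of this step to $\|r_j\|_{W_R}$ is $\la T^{1/8}$.

\step{Step 3: the term $D^\flat$.}
We put all of $D^\flat$ into $r_j$. Every other term of \eqref{duh} has been bounded in $X$, so $\|\psi_jD^\flat\|_X\la1$. By Proposition \ref{wiener}(1) and Cauchy--Schwarz, the frequencies in $\mathcal S$ contribute $\la T^{1/2}$ to $\|\psi_jD^\flat\|_{W_R}$.

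Outside $\mathcal S$, the terms $P_{\le C_0T}G_n$ vanish. Write $e^{iH}w_n=\int e^{ist}e^{it\Delta}f_{n,s}\,ds$. Since $|H'|\lesssim1$, Lemma \ref{four}(3) gives
\[
\int\|f_{n,s}\|_{L^2}\,ds\lesssim1,\qquad
\int\min(|s|,T^2)^{1/2}\|f_{n,s}\|_{L^2}\,ds\la\|w_n\|_{X^{0,1}}\la\Lambda_n .
\]
Apply Propositions \ref{wiener}(2) and \ref{low} on $[n,n+1]\cap[t_0,t]$. The resulting bound for each cube is independent of $t$. Take the $\ell^2$ norm over the cubes, integrate in $s$ and sum over $n$. The contribution to $\|\psi_jD^\flat\|_{W_R}$ is
\[
\la T^{-1/2}\sum_n\Lambda_n\le T^{1/2}.
\]
This proves \eqref{split}.

\step{Step 4: closing the estimate.}
Let $(R,\nu)$ be in the range \eqref{range}. If $\nu\lesssim_\delta N^\delta$, then $\nu^2e_j(R,\nu)^2\lesssim N^{2\delta}\Lambda_j$. Otherwise use \eqref{split} with $T\sim c_\delta N^{-2\delta}\nu^2$, so that $\|r_j\|_{W_R}\le\nu$. There are $\la1$ pairs $(R,\nu)$, and each $\Lambda_j\lesssim N$. Summing, we obtain
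\[
\sum_{j=0}^{j_*}Y_j^2\la N+\sum_{j=0}^{j_*}Y_j^{q-3}.
\]
Since $q-3<2$, Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\theta=(q-3)/2<1$. Propositions \ref{energy} and \ref{long} and H\"older's inequality give
\[
N^2\lesssim1+A^2+N^{1+\delta}j_*^{1-\theta}(N+j_*)^\theta .
\]
So either $N\lesssim1+A+j_*$, or $N^{1-\theta-\delta}\lesssim j_*^{1-\theta}$. As $\delta$ is arbitrary, \eqref{growth} follows for $t\ge0$. Negative times follow by time reversal.
\end{proof}

\section{Proof of Theorem \ref{main}: optimality}\label{sharp}

Now let $\beta$ be any vector that is not proportional to a rational one. Fix a large integer $n$. In this section $N$ denotes a frequency, which tends to infinity after all other parameters have been fixed.

\begin{lem}\label{chain}
Let $x_0,\dots,x_n,y_0,\dots,y_{n-1}$ solve
\begin{equation}\label{ode}
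x_j'=x_{j-1}y_{j-1}-x_{j+1}y_j,\qquad y_j'=-x_jx_{j+1},
\end{equation}
where terms with an index out of range are zero. Suppose that initially $x_0=1$, $x_j=0$ for $j\ge1$, and $y_j=1$ for all $j$. Then $\sum_jjx_j^2\gtrsim n$ at time $n/4$.
\end{lem}

\begin{proof}
Differentiation shows that $\sum x_j^2=1$ and $y_j^2=\sum_{i\le j}x_i^2$. Next, $(\sum jx_j^2)'=2P$, where $P=\sum y_jx_jx_{j+1}$. Using the two identities,
\[
P'=\sum_{j<n}\big[y_j^2(x_j^2-x_{j+1}^2)-x_j^2x_{j+1}^2\big]
=\sum_{j\le n}x_j^4-\sum_{j<n}x_j^2x_{j+1}^2-x_n^2\ \ge\ \tfrac12x_0^4-x_n^2 .
\]
Since $|x_0'|\le1$, we have $\int_0^1\frac12x_0^4\ge\frac1{10}$. Since $(\sum e^jx_j^2)'\le3\sum e^jx_j^2$, we have $x_n(\tau)^2\le e^{3\tau-n}$. As $P(0)=0$, it follows that $P\ge\frac1{20}$ on $[1,n/4]$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We embed \eqref{ode} in \eqref{nls}.

\step{Step 1: a resonant chain.}
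Let $\xi_0\in[2,3]$ be rational and $\xi_{j+1}=\xi_j+1/\xi_j$. Then $\xi_j^2\ge2j+4$. Choose $\xi_0$ so that $\xi_i\ne3\xi_j+1/\xi_j$ for all $i,j\le n$. This excludes only finitely many values, since each of these equalities is rational in $\xi_0$ and fails as $\xi_0\to\infty$. In $\mathbb Q^2$, with the form $[a,b]=2a_1b_1+a_2b_2$, put
\[
k_j=(\xi_j,(-1)^j)\quad(0\le j\le n),\qquad m_j=(1/\xi_j,-2(-1)^j)\quad(0\le j<n).
\]
Then $k_j+m_j=k_{j+1}$. The products are
\[
[k_i,k_j]=2\xi_i\xi_j+\epsilon,\qquad[k_i,m_j]=\frac{2\xi_i}{\xi_j}-2\epsilon,\qquad[m_i,m_j]=\frac2{\xi_i\xi_j}+4\epsilon,
\]
where $\epsilon=(-1)^{i+j}$. For $a,b$ among these vectors, it follows that
\begin{itemize}
\item $[a,b]=0$ exactly when $\{a,b\}=\{k_j,m_j\}$;
\item $[a-b,b]=0$ exactly when $a=b$, or $a=k_{j+1}$ and $b\in\{k_j,m_j\}$.
\end{itemize}

Let $D$ be a common denominator of all the coordinates, and let $c_0>0$ be small. By Margulis's theorem \cite{M}, a nondegenerate indefinite ternary form that is not a multiple of a rational form takes a dense set of values on $\Z^3$. So there are infinitely many $\lambda\in\Z^3$ with
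\[
c:=2D^2(\beta_1\lambda_1^2-2\beta_2\lambda_2^2+\beta_3\lambda_3^2)\in[c_0/2,c_0].
\]
Along them $N:=D\beta_2^{1/2}|\lambda_2|\to\infty$. Identify $a$ with $D(\lambda_1a_1,\lambda_2a_2,\lambda_3a_1)\in\Z^3$. Then
\begin{equation}\label{form}
Q(a,b)=N^2[a,b]+\tfrac c2a_1b_1,\qquad\text{and in particular}\quad2Q(k_j,m_j)=c .
\end{equation}

\step{Step 2: the equation near a constant.}
Define $\rho>0$ by $\frac{p-1}2\rho^{p-1}=c$, and let $\kappa=\frac{p^2-1}4\rho^{p-2}$. Consider solutions for which $|u|^2$ has mean $\rho^2$. As in \cite{FGL}, write $u=e^{i\vartheta(t)}(\alpha(t)+v)$, where $\alpha>0$ and $v$ has mean zero. Let $\|v\|$ denote the $\ell^1$ norm of the Fourier coefficients.

While $\|v\|$ is small, conservation of mass gives $\alpha=\rho+O(\|v\|^2)$. The real part of the mean of the equation gives $\vartheta'=-\rho^{p-1}+O(\|v\|^2)$. Since $F$ is real analytic near $\rho$,
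\begin{equation}\label{veq}
(i\partial_t+\Delta-c)v=c\overline v+P_{\ne0}\big(\tfrac\kappa2v^2+\kappa|v|^2+\kappa'\overline v^2\big)+O(\|v\|^3),
\end{equation}
where $P_{\ne0}$ removes the mean and $\kappa'=O(1)$. For each $k\ne0$, the linear part of \eqref{veq} conserves
\[
(Q(k)+2c)|\widehat{\operatorname{Re}v}(k)|^2+Q(k)|\widehat{\operatorname{Im}v}(k)|^2.
\]
So its flow on mean-zero functions is bounded for $\|\cdot\|$, uniformly in time.

\step{Step 3: approximation.}
Let $e_k=e^{ik\cdot x-i(Q(k)+c)t}$. For small $\eta>0$, and with the solution of Lemma \ref{chain}, put
\[
v^0=\frac{i\eta}N\Big(\sum_jx_j(\tau)e_{k_j}+\sum_jy_j(\tau)e_{m_j}\Big),\qquad\tau=\frac{\kappa\eta t}N .
\]
Let $u$ be the solution with $v(0)=v^0(0)$. The product $e_ae_b$ is detuned from $e_{a+b}$ by $2Q(a,b)-c$, and $e_a\overline{e_b}$ is detuned from $e_{a-b}$ by $c-2Q(a-b,b)$. By \eqref{form}, the interactions listed in Step 1 with $a\ne b$ are exactly resonant. They match $(i\partial_t+\Delta-c)v^0$, by \eqref{ode}. The products $e_a\overline{e_a}$ are removed by $P_{\ne0}$.

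All other quadratic terms, and the terms of $c\overline{v^0}$, are detuned by $\gtrsim N^2$. Dividing each by its detuning gives a mean-zero corrector $v^1$ with $\|v^1\|=O(N^{-3})$. The sum $v^0+v^1$ then solves \eqref{veq} up to $O(N^{-3})$. As long as $r=v-v^0-v^1$ satisfies $\|r\|\le1/N$,
\[
\|r(t)\|\lesssim N^{-3}+\int_0^t\big(N^{-1}\|r(t')\|+N^{-3}\big)\,dt' .
\]
By Gronwall's inequality, $\|v-v^0\|=O(N^{-2})$ up to the time $t_N=nN/(4\kappa\eta)$.

\step{Step 4: conclusion.}
In this step $N$ is large, and the implicit constants depend only on $\beta$ and $p$. The energy of $u$ is $\lesssim\rho^{p+1}+n\eta^2$, which is at most $E$ if $c_0$ and $\eta$ are small. Initially only the modes $0$, $k_0$ and $m_j$ are present, so $A\sim\eta N\sqrt n$. On the other hand $|k_j|^2\gtrsim jN^2$, and Lemma \ref{chain} gives
\[
\|u(t_N)\|_{H^2}\gtrsim\eta N\Big(\sum_jj^2x_j^2\Big)^{1/2}\ge\eta N\sum_jjx_j^2\gtrsim\eta Nn\sim\sqrt n\,A .
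\]
Take $n\gg K^2$. The ratio $t_N/A$ stays bounded as $N\to\infty$, which proves the first assertion. If $\alpha_0<1$, then $(1+t_N)^{\alpha_0}=o(A)$. Since $K$ is arbitrary, \eqref{growth} cannot hold with the exponent $\alpha_0$.
\end{proof}

\end{document}
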